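\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.3in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cob}{\mathsf{Cob}^{\mathrm{PL}}_d}
\newcommand{\Gr}{\mathrm{Gr}_d(\mathbb{R}^N)}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The homotopy type of the PL cobordism category in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the classifying space of the category of $d$-dimensional PL cobordisms in $\R^N$ with the $(N-1)$-fold loop space of a Thom space, for all $N\geq d$ and without assuming local flatness. We also allow any ambient manifold of the form $\R\times M$. This refines the theorem of G\'omez L\'opez, which is the limit $N\to\infty$. The Thom space is the $N$-th level of the PL Madsen--Tillmann spectrum as soon as $N-d\geq 3$. For every $d\geq1$ this fails when $N-d=2$, because local knots contribute infinitely many new invariants.
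\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to determine the homotopy type of the piecewise linear cobordism category before the ambient dimension is sent to infinity. In \cite{GL1,GL2}, G\'omez L\'opez established the PL counterpart
\begin{equation}\label{stable}
B\Cob\simeq\Omega^{\infty-1}\mathbf{MT}PL(d)
\end{equation}
of the theorem of Galatius, Madsen, Tillmann and Weiss \cite{GMTW}. Both sides of (\ref{stable}) are colimits over $N$. On the left are the categories $\Cob(\R^N)$ of cobordisms embedded in $\R^N$. On the right are the spaces $\Omega^{N-1}\mathbf T_{d,N}$, where $\mathbf T_{d,N}$ is the Thom space of the normal spherical fibration over the Grassmannian of locally flat PL $d$-planes in $\R^N$. The proof passes through the space $\Psi_d(\R^N)$ of PL submanifolds of $\R^N$. It is shown in \cite{GL1} that $B\Cob(\R^N)\simeq\Omega^{N-1}\Psi_d(\R^N)$ if $N-d\geq3$, and in \cite{GL2} that $\Psi_d(\R^N)\simeq\mathbf T_{d,N}$ if $N\geq2d+2$.

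For smooth manifolds no restriction on $N$ is needed \cite{GRW}, and Randal-Williams \cite{RW} treats an arbitrary background manifold. G\'omez L\'opez and Kupers \cite{GLK} study topological manifolds, which they require to be locally flat. The definition of $\Psi_d(\R^N)$ makes no such requirement, and the bounds above serve to make local flatness and isotopy extension automatic. In codimension two both fail. A PL submanifold may be locally knotted, and a knot in an arc may shrink to a point and vanish within a PL family of embeddings.

Our main theorem holds in every codimension. Let $\mathbf G_{d,N}$ be the space of germs of all $d$-dimensional PL submanifolds through the origin of $\R^N$, locally flat or not.

\begin{mainthm}\label{A}
Let $N\geq1$ and $0\leq d\leq N$. There is a fibration $\nu_{d,N}$ over $\mathbf G_{d,N}$, whose fibers are pointed homotopy $(N-d)$-spheres, and a weak equivalence
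\[
B\Cob(\R^N)\simeq\Omega^{N-1}\Th(\nu_{d,N}).
\]
More generally, for every PL manifold $M$ of dimension $N-1$ without boundary, $B\Cob(\R\times M)$ is weakly equivalent to the space of compactly supported sections of a bundle over $M$ whose fiber is weakly equivalent to $\Th(\nu_{d,N})$.
\end{mainthm}

The next result compares this Thom space with the one in \cite{GL2}. It lowers the bound $N\geq 2d+2$ to $N\geq d+3$.

\begin{mainthm}\label{B}
For all $d$ and $N$, the Thom space of the restriction of $\nu_{d,N}$ to the locally flat germs is weakly equivalent to $\mathbf T_{d,N}$. If $N-d\geq3$, the resulting map $\mathbf T_{d,N}\to\Th(\nu_{d,N})$ is a weak equivalence, and so
\[
B\Cob(\R^N)\simeq\Omega^{N-1}\mathbf T_{d,N}.
\]
\end{mainthm}

Letting $N\to\infty$ gives back (\ref{stable}); see Remark \ref{limit}. By analogy with the smooth case, one might expect the last formula to hold for all $N$. It does not, and the bound in Theorem \ref{B} is sharp in every positive dimension.

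\begin{mainthm}\label{C}
Let $d\geq1$ and $N=d+2$. The map $\iota\colon\Omega^{N-1}\mathbf T_{d,N}\to B\Cob(\R^N)$ given by Theorems \ref{A} and \ref{B} is not a weak equivalence. More precisely, the following group surjects onto an infinite direct sum of copies of $\Z/2$:
\begin{itemize}
\item[(i)] the cokernel of $\pi_0(\iota)$, if $d\geq3$ is odd;
\item[(ii)] the cokernel of $\pi_1(\iota)$, if $d$ is even;
\item[(iii)] the second relative homotopy group of $\iota$, if $d=1$.
\end{itemize}
\end{mainthm}

Theorem \ref{A} holds unconditionally in codimension one. We do not decide whether $\Th(\nu_{d,d+1})$ can be replaced by $\mathbf T_{d,d+1}$. Whether a PL hypersurface can fail to be locally flat is the PL Schoenflies problem.

Here is the plan of the proof. We establish a chain of weak equivalences
\begin{equation}\label{chain}
B\Cob(\R\times M)\overset{(a)}{\simeq}\psi_d(M)\overset{(b)}{\simeq}\Gamma_c(M),
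\end{equation}
where $\psi_d(M)$ is a space of submanifolds of $\R\times M$ and $\Gamma_c(M)$ is a space of sections with fiber $\Psi_d(\R^N)$. We then show that this fiber is $\Th(\nu_{d,N})$.

In Section \ref{s2} we introduce the tool that replaces isotopy extension. Since PL maps are locally Lipschitz, the parameter of a PL family can be made to depend on the position in the ambient manifold, provided that it varies slowly. The smooth analogue of this device underlies the microflexibility argument in \cite{RW}. In Section \ref{s3} we combine it with a zigzag in the $\R$-direction to prove (b). The zigzag is the idea behind Gromov's $h$-principle \cite{Gr} and holonomic approximation \cite{EM}; we carry it out directly in the PL category. In Section \ref{s4} we prove (a). We use a poset of cuts, as in \cite{GMTW,GRW,GL1}, and produce the cuts by slow changes of parameter.

In Section \ref{s5} we construct $\nu_{d,N}$ and prove Theorems \ref{A} and \ref{B}. The local complements of a family need not be spheres, and their homotopy type may jump. However, they are homology spheres, and one suspension makes them spheres. This is in the spirit of Spivak's construction \cite{Sp}.

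In Section \ref{s6} we prove Theorem \ref{C}. For a single codimension-two embedding, up to concordance, the role of local knots is known from the work of Fox and Milnor \cite{FM}, Jones \cite{Jo}, and Cappell and Shaneson \cite{CS}. Alexander polynomials of singular knots were studied by Friedman \cite{Fr}. Our invariant combines the Fox--Milnor condition with Sullivan's parity argument for Euler spaces \cite{Su}, and it needs no orientations. Three standard facts from PL topology are recalled in Appendix \ref{app}.

\section{Fundamentals of families of PL submanifolds}\label{s2}

Throughout, $N\geq1$, $0\leq d\leq N$ and $c=N-d$. Manifolds are PL and second countable, and have no boundary unless we say otherwise. A manifold of negative dimension is empty.

\subsection{Spaces of manifolds and of germs}

As in \cite{GL1,GL2}, a \emph{PL set} is a contravariant functor $\mathcal F$ from PL spaces to sets. Homotopical terms applied to $\mathcal F$ refer to the simplicial set $\mathcal F_\bullet=\mathcal F(\Delta^\bullet)$. Only the values on compact polyhedra matter for this, and PL sets of germs will be defined only on these. A PL space represents a PL set of the same weak homotopy type. A \emph{concordance} over $P$ is an element of $\mathcal F(P\times[0,1])$. A concordance which depends naturally on its initial element gives a simplicial homotopy.

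\begin{definition}
Let $U$ be a manifold, $P$ a PL space and $V\subseteq P\times U$ an open set. A \emph{family} over $P$ in $V$ is a closed PL subspace $W\subseteq V$ such that $W\to P$ is a PL submersion of codimension $d$. This means that $W$ is covered by \emph{charts}, that is, by open PL embeddings $A\times B\to W$ over $P$, with $A\subseteq P$ and $B\subseteq\R^d$ open. If $\dim U=N$, the family is \emph{flat} if near each point of $W$ the pair $(V,W)$ is PL homeomorphic over $P$ to a pair $A\times(\R^N,\R^d)$.

We write $\Psi_d(U)(P)$ for the set of all families in $P\times U$. For a compact polyhedron $C\subseteq U$, the PL set of \emph{germs} along $C$ is the colimit $\Psi_d[C]$ of the $\Psi_d(U')$ over the open neighborhoods $U'$ of $C$. We put
\[
X=\Psi_d(\R^N),\qquad X_0=\Psi_d[\mathbf 0],
\]
where $\mathbf 0\in\R^N$ is the origin. The germs which contain $P\times\{\mathbf 0\}$ form the PL subset $\mathbf G_{d,N}\subseteq X_0$. A superscript $\fl$ indicates the subset of flat families or germs. The empty family is the base-point.
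\end{definition}

Families glue along finite closed covers of the base (Lemma \ref{glue}). Hence a family over a compact polyhedron with an ordered triangulation $K$ is the same as a simplicial map $K\to\Psi_d(U)_\bullet$. Since simplices retract onto their horns, $\Psi_d(U)_\bullet$ is Kan. The same holds for germs and for flat families.

\begin{lemma}\label{stretch}
If $R$ is a regular neighborhood of $C$, then the restriction $\Psi_d(\Int R)\to\Psi_d[C]$ is a weak equivalence. So is $X\to X_0$. The latter statement remains true for flat families, and for the families all of whose fibers contain $\mathbf 0$, or all of whose fibers miss $\mathbf 0$.
\end{lemma}

\begin{proof}
Let $R'\subseteq\Int R$ be another regular neighborhood. The region between the two is a collar \cite[Chapter 3]{RS}. Compressing the collar coordinate gives an open embedding $\Int R\to\Int R'$. Its two composites with the inclusion are PL isotopic to the identity, through open embeddings which fix a neighborhood of $C$. Families pull back along such isotopies, so $\Psi_d(\Int R)\to\Psi_d(\Int R')$ is a homotopy equivalence. Now pass to the colimit over $R'$. The same argument applies to $\R^N$ and small cubes around $\mathbf 0$, and it preserves each of the extra conditions.
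\end{proof}

\subsection{Slow changes of parameter}

We give $U$ the metric induced by a PL embedding in a Euclidean space.

\begin{lemma}\label{slow}
Let $P$ be a compact polyhedron, $W\in\Psi_d(U)(P\times\R^k)$, and $C\subseteq\R^k\times U$ a compact set. There is a $\lambda>0$ with the following property. Let $Q$ be a PL space, $V\subseteq P\times Q\times U$ an open set, and $\tau\colon V\to\R^k$ a PL map. Assume that $\tau$ is locally $\lambda$-Lipschitz in the $U$-variable and that $(\tau(p,q,x),x)\in C$ for all $(p,q,x)\in V$. Then
\[
W^\tau=\{(p,q,x)\in V : (p,\tau(p,q,x),x)\in W\}
\]
is a family over $P\times Q$ in $V$.
\end{lemma}

\begin{proof}
A chart of $W$ has the form $h(p,t,e)=(p,t,f(p,t,e))$, with $t\in\R^k$ and $e\in\R^d$. After restriction to a relatively compact domain, the PL map $f$ is Lipschitz. Cover the compact set $W\cap(P\times C)$ by finitely many such charts, let $L>0$ be a common Lipschitz constant, and put $\lambda=1/(2L)$.

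The set $W^\tau$ is a closed PL subspace of $V$, being a preimage of $W$. Let $(p_0,q_0,x_0)\in W^\tau$ and $t_0=\tau(p_0,q_0,x_0)$, and write $x_0=f(p_0,t_0,e_0)$ in one of our charts. For $a=(p,q,e)$ near $a_0=(p_0,q_0,e_0)$ and $t$ near $t_0$, set
\[
\Theta_a(t)=\tau\big(p,q,f(p,t,e)\big).
\]
This is $\frac12$-Lipschitz in $t$, and $\Theta_{a_0}(t_0)=t_0$. So there are a closed ball $B$ around $t_0$ and an open product neighborhood $A$ of $a_0$ such that, for $a\in A$, the map $\Theta_a$ is a contraction of $B$ into $\Int B$. Its unique fixed point $t(a)$ is continuous in $a$. The graph of $a\mapsto t(a)$ is defined by the PL equation $\Theta_a(t)=t$, so this map is PL.

Consider the PL map
\[
A\longrightarrow W^\tau,\qquad a=(p,q,e)\longmapsto\big(p,q,f(p,t(a),e)\big).
\]
Its image consists of the points $(p,q,x)\in W^\tau$ for which $(p,\tau(p,q,x),x)=h(p,t,e)$ with $t\in\Int B$ and $(p,q,e)\in A$. This set is open in $W^\tau$, and reading off $e$ gives a continuous inverse. We have found a chart around $(p_0,q_0,x_0)$.
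\end{proof}

\section{Scanning without isotopy extension}\label{s3}

Fix a manifold $M$ of dimension $N-1$. Points of $\R\times M$ are written $(s,y)$.

\begin{definition}
Let $\psi_d(M)(P)$ be the set of those $W\in\Psi_d(\R\times M)(P)$ for which $W\to P\times\R$ is proper. For a compact polyhedron $K\subseteq M$, let $F(K)=\Psi_d[\{0\}\times K]$.
\end{definition}

For $M=(-1,1)^{N-1}$, the PL set $\psi_d(M)$ is the one called $\psi_d(N,1)$ in \cite{GL1}.

\subsection{Extending concordances of germs}

\begin{proposition}\label{flexible}
For compact polyhedra $A\subseteq B\subseteq M$, the restriction $F(B)\to F(A)$ is a Kan fibration.
\end{proposition}

\begin{proof}
A simplex and one of its horns form a pair PL homeomorphic to $(P\times[0,1],P\times\{0\})$, with $P$ compact. A lifting problem therefore consists of the following data:
\begin{itemize}
\item[$\cdot$] an interval $J=(-3\epsilon,3\epsilon)$, and open sets $U\subseteq U'$ of $M$ with $A\subseteq U$ and $B\subseteq U'$;
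\item[$\cdot$] families $W\in\Psi_d(J\times U)(P\times[0,1])$ and $W'\in\Psi_d(J\times U')(P)$ which agree on $J\times U$ at time $t=0$.
\end{itemize}
Extend $W$ to all times $t\in\R$ by pulling back along the retraction $\R\to[0,1]$. Choose a PL function $\rho\colon M\to[0,1]$ which equals $1$ near $A$ and is supported in the interior of a compact set $S\subseteq U$. Let $\lambda$ be the constant of Lemma \ref{slow} for $W$ and $C=[0,1]\times[-2\epsilon,2\epsilon]\times S$.

\emph{Step 1: a slow function along a zigzag.} We work in the strip $(-2\epsilon,2\epsilon)\times[0,1]$, with coordinates $(s,u)$. Let $n\geq2$ and $\delta=1/n$. Let $r\colon\R\to[0,1]$ be $0$ on $(-\infty,\frac18]$, $1$ on $[\frac38,\infty)$, and linear in between. Let $g\colon[0,1]\to[0,\epsilon]$ be a PL function which vanishes outside $[\frac12,\frac34]$ and has $n-1$ consecutive teeth over this interval. Each tooth consists of an edge rising from $0$ to $\epsilon$ and an edge falling back to $0$. Near the graph $\{s=g(u)\}$ define
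\[
\sigma(s,u)=
\begin{cases}
\delta\, r(u)&\text{near the part }u\leq\frac12,\\
\delta\,(i+r(s/\epsilon))&\text{near the $i$-th rising edge, }1\leq i\leq n-1,\\
\delta\,(i+1)&\text{near the $i$-th falling edge,}\\
1&\text{near the part }u\geq\frac34.
\end{cases}
\]
Near each corner of the graph, the two adjacent formulas give the same constant. They therefore define a PL function $\sigma$ on a thin open neighborhood $O$ of the graph. It satisfies $\min(\sigma,\delta)=\delta r(u)$, and it is locally Lipschitz with constant $4\delta\max(1,1/\epsilon)$.

Let $\Omega$ be the open set of triples $(t,s,u)$, with $t\in[0,1]$, such that $t<\delta$ or $(s,u)\in O$. Define $\theta\colon\Omega\to[0,1]$ by
\[
\theta(t,s,u)=
\begin{cases}
\min(t,\delta r(u))&\text{if }t<\delta,\\
\min(t,\sigma(s,u))&\text{if }(s,u)\in O.
\end{cases}
\]
The two formulas agree on the overlap. We have $\theta=0$ if $t=0$ or $u<\frac18$, and $\theta=t$ if $u=1$.

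\emph{Step 2: changing the time.} Put $\tau(t,s,y)=\theta(t,s,\rho(y))$. Since $\rho$ is Lipschitz, we may choose $n$ so large that $\tau$ is locally $\lambda$-Lipschitz in $(s,y)$. Let
\[
V=\{(p,t,s,y) : y\in U',\ (t,s,\rho(y))\in\Omega\}.
\]
By Lemma \ref{slow}, $W^\tau$ is a family over $P\times[0,1]$ in the part of $V$ where $y\in\Int S$. Where $\rho(y)<\frac18$ it agrees with the constant concordance on $W'$. We can thus extend it by $W'$ to a family $\widehat W$ in all of $V$. This family equals $W'$ at time $0$, and equals $W$ where $\rho(y)=1$.

\emph{Step 3: straightening the zigzag.} Put $b(t,y)=\min\big(g(\rho(y)),\,2\epsilon t/\delta\big)$. If $t\geq\delta/2$, then $b(t,y)=g(\rho(y))$. Hence $(t,b(t,y),\rho(y))\in\Omega$ for all $t$ and $y$. Pull $\widehat W$ back along the shear $(s,y)\mapsto(s+b(t,y),y)$. The result is defined on a neighborhood of $P\times[0,1]\times\{0\}\times B$. The shear is the identity when $t=0$ and when $y$ is near $A$, so this germ solves the lifting problem.
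\end{proof}

\subsection{Comparison with a space of sections}

Let $\mathcal B(P)$ be the set of pairs consisting of a PL map $f\colon P\to M$ and a germ, along $\{(p,0,f(p))\}$, of a family over $P$ in $P\times\R\times M$. Over a coordinate chart $U\subseteq M$, translation identifies $\mathcal B\to M$ with the projection $U\times X_0\to U$. So $\mathcal B$ is a bundle of PL sets over $M$ with fiber $X_0$, and the empty germ gives it a section.

For a compact polyhedron $K\subseteq M$, let $\Gamma(K)$ be the PL set of sections over $K$. Thus $\Gamma(K)(P)$ consists of the elements of $\mathcal B(P\times K)$ which lie over the projection $P\times K\to K$. Regarding a family as constant in the $K$-direction defines the \emph{scanning map} $F(K)\to\Gamma(K)$.

If $K$ is a compact submanifold of codimension zero with boundary, let $F(K,\partial K)$ and $\Gamma(K,\partial K)$ be the fibers of the restrictions to $\partial K$ over the empty element. Their elements extend by the empty set when $K$ is enlarged. The space of compactly supported sections is $\Gamma_c(M)=\operatorname{colim}_K\Gamma(K,\partial K)$.

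\begin{theorem}\label{scan}
Scanning is a weak equivalence $\psi_d(M)\to\Gamma_c(M)$. For $M=\R^{N-1}$, we have $\Gamma_c(M)\simeq\Omega^{N-1}X$.
\end{theorem}

\begin{proof}
We first show that $F(K)\to\Gamma(K)$ is a weak equivalence for every compact polyhedron $K$. Triangulate $K$ so that each simplex lies in a coordinate chart. Both functors take unions of subcomplexes to pull-backs; for $\Gamma$ this is Lemma \ref{glue}.

For a simplex $\sigma$, we have $\Gamma(\sigma)(P)\cong X_0(P\times\sigma)$. As $\sigma\times[0,1]$ retracts onto $\sigma\times\{0\}\cup\partial\sigma\times[0,1]$, the map $\Gamma(\sigma)\to\Gamma(\partial\sigma)$ is a Kan fibration. It follows that all restriction maps of $\Gamma$ between subcomplexes are Kan fibrations. The same holds for $F$ by Proposition \ref{flexible}.

If $v$ is a vertex of $\sigma$, then $\Gamma(\sigma)\to\Gamma(v)=F(v)$ is a weak equivalence because $\sigma$ is contractible. The map $F(\sigma)\to F(v)$ is a weak equivalence by Lemma \ref{stretch}, because a regular neighborhood of $\{0\}\times\sigma$ is also one of $(0,v)$. This proves the claim for a simplex. The general case follows by induction on the dimension and the number of simplices, since pull-backs along Kan fibrations are homotopy pull-backs.

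Passing to fibers, we find that $F(K,\partial K)\to\Gamma(K,\partial K)$ is a weak equivalence. The colimit of the $F(K,\partial K)$ over an exhaustion of $M$ is also the colimit, as $\epsilon\to0$, of the PL sets of families in $(-\epsilon,\epsilon)\times M$ that are proper over $P\times(-\epsilon,\epsilon)$. The restriction from $\psi_d(M)$ to each of these is a homotopy equivalence, by compressing the $s$-coordinate as in Lemma \ref{stretch}. This proves the first statement.

For $M=\R^{N-1}$, take the $K$ to be cubes. By Lemma \ref{glue}, $\Gamma(K,\partial K)$ is then the simplicial space of maps $(K,\partial K)\to(X_0,\varnothing)$. Finally, $X_0\simeq X$ by Lemma \ref{stretch}.
\end{proof}

\section{Spaces of manifolds with cuts}\label{s4}

\subsection{The cobordism category}

Let $\mathrm{Ob}(P)$ be the set of those $Z\in\Psi_{d-1}(M)(P)$ which are proper over $P$. A family $W\in\psi_d(M)(P)$ is \emph{cylindrical} at a point of $P\times\R$ if, over some product neighborhood $A\times J$ of that point, $W=Z\times J$ with $Z\in\mathrm{Ob}(A)$. This is an open condition on the point. A \emph{cut} of $W$ is a PL function $a\colon P\to\R$ such that $W$ is cylindrical at every $(p,a(p))$. The slice of $W$ along a cut belongs to $\mathrm{Ob}(P)$.

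\begin{definition}
The non-unital category $\Cob(\R\times M)$ has $\mathrm{Ob}$ as its PL set of objects. A morphism over $P$ consists of a PL function $a\colon P\to(0,\infty)$ and a family $W\in\psi_d(M)(P)$ which is cylindrical wherever $s\leq0$ or $s\geq a(p)$. Its source and target are the slices along $0$ and $a$. Composition is concatenation. The classifying space is the realization of the semi-simplicial nerve. For $M=\R^{N-1}$ we write $\Cob(\R^N)$.
\end{definition}

This is the usual embedded model; compare \cite{GL1,GLK}. The goal of this section is the following.

\begin{theorem}\label{category}
There is a weak equivalence $B\Cob(\R\times M)\simeq\psi_d(M)$.
\end{theorem}

Let $\psi_d'(M)\subseteq\psi_d(M)$ be the PL subset of families which have a cut.

\begin{lemma}\label{poset}
There is a weak equivalence $B\Cob(\R\times M)\simeq\psi'_d(M)$.
\end{lemma}

\begin{proof}
Let $D_q(P)$ be the set of tuples $(W;a_0<\dots<a_q)$, where $W\in\psi_d(M)(P)$ and the $a_i$ are cuts of $W$. The $q$-th level $N_q$ of the nerve is the subset where $a_0=0$ and $W$ is cylindrical outside $a_0<s<a_q$. Replacing the two outer parts of $W$ by cylinders, and then translating by $-a_0$, defines retractions $D_q\to N_q$. They form a semi-simplicial map.

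Each retraction is a homotopy equivalence. Indeed, fix a PL homeomorphism $\ell\colon[0,1)\to[0,\infty)$. At time $u$, insert cylinders of length $\ell(u)$ to the left of $a_0$ and to the right of $a_q$. Near any point of $P\times\R\times M$ the result is independent of $u$ once $u$ is close to $1$, so it extends over $u=1$. Follow this by the translations given by a PL contraction of $\R$ to $0$, applied to $a_0$. This is a natural concordance from the identity to the retraction.

It remains to consider the augmentation $D_\bullet\to\psi'_d(M)$. Its fiber over a simplex $W\in\psi'_d(M)(\Delta^p)$ is the nerve of the nonempty set of cuts of $W$, ordered by pointwise strict inequality. The maximum $a$ of finitely many cuts is a cut. By compactness, so is $a+\eta$ for small $\eta>0$. Hence every finite set of cuts has a strict upper bound, and the fiber is contractible. The augmentation is thus a weak equivalence for each $p$, and therefore after realization.
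\end{proof}

\subsection{Constructing cuts}

As explained in \cite[\S1.2]{GL1}, a regular level of one fiber of a PL family need not be regular for nearby fibers. We get around this by making the family locally constant in suitable slabs.

\begin{lemma}\label{cuts}
Let $W\in\psi_d(M)(I^k)$, where $I=[0,1]$, and let $R\in\R$. There is a concordance, constant on $s\leq R$, from $W$ to a family which has a cut over a neighborhood of each point of $I^k$.
\end{lemma}

\begin{proof}
\emph{Step 1: freezing the parameter.} Extend $W$ over $\R^k$ by a PL retraction onto $I^k$. Choose pairwise disjoint closed neighborhoods $E_0,\dots,E_k$ of the sets $\frac{j}{k+1}+\Z$ in $\R$, invariant under integer translations. For each $j$ choose a PL function $\beta_j\colon\R\to\R$ which is locally constant outside $E_j$ and satisfies
\[
\beta_j(x+1)=\beta_j(x)+1,\qquad|\beta_j(x)-x|\leq1.
\]
Choose also disjoint closed intervals $J_0,\dots,J_k$ in $(R,R+1)$. There is a PL function $b\colon\R\times\R\times[0,1]\to[-1,1]$ such that:
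\begin{itemize}
\item[$\cdot$] $b(x,s,t)$ is $1$-periodic in $x$;
\item[$\cdot$] $b=0$ if $t=0$, or if $s$ lies outside some compact subset of $(R,R+1)$;
\item[$\cdot$] $b(x,s,1)=\beta_j(x)-x$ for $s\in J_j$.
\end{itemize}
For $0<\delta\leq1$ define $\tau\colon I^k\times[0,1]\times\R\to[-1,2]^k$ by
\[
\tau_i(p,t,s)=p_i+\delta\, b(p_i/\delta,s,t).
\]
By periodicity $b$ is Lipschitz, so the Lipschitz constant of $\tau$ in $s$ tends to $0$ with $\delta$. By properness, the part of $W$ over $R\leq s\leq R+1$ projects into the interior of a compact set $S\subseteq M$. Apply Lemma \ref{slow} with $P$ a point, $Q=I^k\times[0,1]$ and $C=[-1,2]^k\times[R,R+1]\times S$. For small $\delta$ it shows that
\[
\{(p,t,s,y) : (\tau(p,t,s),s,y)\in W\}
\]
is a concordance in $\psi_d(M)$. It starts at $W$ and is constant on $s\leq R$. Let $W'$ be its other end.

Given $p\in I^k$, one of the $k+1$ sets $E_j$ contains none of the $k$ numbers $p_i/\delta$. For this $j$, the map $\tau(-,1,-)$ is constant on $A\times J_j$, for some open neighborhood $A$ of $p$. So over $A\times J_j$ the family $W'$ is the product of $A$ with a fixed manifold, proper over $J_j$. By Lemma \ref{generic}, there is an open interval $J\subseteq J_j$ such that the projection of $W'$ to $A\times J$ is a PL submersion of codimension $d-1$.

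\emph{Step 2: inserting cylinders.} Choose finitely many of these boxes $A_i\times J^i$, and compact polyhedra $A_i'\subseteq A_i$ whose interiors cover $I^k$. Shrink the intervals $J^i$ so that they are disjoint, and pick $a_i\in J^i$. There is a PL function $\varphi\colon I^k\times[0,1]\times\R\to\R$ such that:
\begin{itemize}
\item[$\cdot$] $\varphi(p,t,s)=s$ if $t=0$, or if $(p,s)$ lies outside some compact subset of the union of the boxes;
\item[$\cdot$] $\varphi(p,t,J^i)\subseteq J^i$;
\item[$\cdot$] $\varphi(p,1,s)=a_i$ for $(p,s)$ near $A_i'\times\{a_i\}$.
\end{itemize}
Consider $\{(p,t,s,y) : (p,\varphi(p,t,s),y)\in W'\}$. Over $A_i\times[0,1]\times J^i$ this is the pull-back of a PL submersion of codimension $d-1$. It is therefore a PL submersion of codimension $d$ over $A_i\times[0,1]$. Outside a compact subset of the boxes it is the constant concordance on $W'$. Hence it is a concordance in $\psi_d(M)$, constant on $s\leq R$. At time $1$, the constant $a_i$ is a cut over $A_i'$.
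\end{proof}

\begin{proof}[Proof of Theorem \ref{category}]
By Lemma \ref{poset}, it suffices to deform each map
\[
(I^k,\partial I^k)\longrightarrow\big(|\psi_d(M)_\bullet|,|\psi_d'(M)_\bullet|\big),
\]
as a map of pairs, into $|\psi'_d(M)_\bullet|$. By simplicial approximation we may take it to be simplicial for an ordered triangulation $(K,L)$ of $(I^k,\partial I^k)$. It is then a family $W\in\psi_d(M)(I^k)$ which has a cut over each simplex of $L$. Choose such cuts, let $R$ exceed all their values, and apply Lemma \ref{cuts}.

Extend $K$ to an ordered triangulation of $I^k\times[0,1]$ with two properties. First, each simplex of $\partial I^k\times[0,1]$ lies over a simplex of $L$. Second, $I^k\times\{1\}$ is subdivided so finely that the concordance has a cut over each of its simplices. The chosen cuts over $L$ persist, since the concordance is constant on $s\leq R$. The simplicial map classifying the concordance is thus the required deformation.
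\end{proof}

\section{Spherical fibrations over spaces of germs}\label{s5}

In this section we show that $X$ is a Thom space over $\mathbf G_{d,N}$.

For a map $f\colon A\to B$, let $S(f)\to B$ be the double mapping cylinder of $B\leftarrow A\to B$, with one of its ends as a section. Its homotopy fibers are the unreduced suspensions of those of $f$. Its Thom space, meaning the cofiber of the section, is the mapping cone of $f$. This construction commutes with homotopy colimits.

We use Puppe's theorem \cite{Pu} in the following form. Suppose that $A_i\to B_i$ is a map of diagrams, and that all transition maps induce weak equivalences on homotopy fibers. Then each $A_i\to B_i$ is the homotopy pull-back of $\hocolim A_i\to\hocolim B_i$.

\subsection{The universal family}

Let $\mathcal E$ be the category whose objects are the spaces $\R^k$, $k\geq0$, and whose morphisms are all PL maps. For a PL set $\mathcal F$, let $\mathcal E/\mathcal F$ be the category of pairs $(\R^k,W)$ with $W\in\mathcal F(\R^k)$.

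\begin{lemma}\label{density}
For every map of PL sets $\mathcal G\to\mathcal F$, the natural map
\[
\hocolim_{\mathcal E/\mathcal F}\,(\R^k\times_{\mathcal F}\mathcal G)_\bullet\longrightarrow\mathcal G_\bullet
\]
is a weak equivalence.
\end{lemma}

\begin{proof}
Evaluate first on $\R^p$ in place of $\Delta^p$. The homotopy colimit of sets is then the nerve of a category. This category is a disjoint union of subcategories indexed by the elements $g\in\mathcal G(\R^p)$. The one indexed by $g$ has an initial object, given by the identity of $\R^p$ and the image of $g$ in $\mathcal F(\R^p)$. So the map is a weak equivalence on $\R^p$. It is also one on the retract $\Delta^p$ of $\R^p$. Now realize in the $p$-direction.
\end{proof}

For $W\in X(\R^k)$, put $E_W=\R^k\times\R^N$. Let $L_W$ be the \emph{homotopy link} \cite{Qu}, that is, the space of continuous paths $\gamma\colon[0,1]\to E_W$ with $\gamma^{-1}(W)=\{0\}$. The four spaces $E_W$, $W$, $E_W\setminus W$ and $L_W$ are functors on $\mathcal E/X$. Denote their homotopy colimits by $\mathbf E$, $\mathbf W$, $\mathbf C$ and $\mathbf L$.

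\begin{lemma}\label{cone}
We have $\mathbf W\simeq\mathbf G_{d,N}$. The mapping cone of the map $\mathbf L\to\mathbf W$, $\gamma\mapsto\gamma(0)$, is weakly equivalent to $X$.
\end{lemma}

\begin{proof}
An element of $(X\times\R^N)(P)$ is a pair $(W,f)$ with $f\colon P\to\R^N$. Let $\mathcal G_{\mathrm{in}}$ be the PL subset where $f(p)\in W_p$ for all $p$, and $\mathcal G_{\mathrm{out}}$ the one where $f(p)\notin W_p$ for all $p$. Lemma \ref{density}, applied to the projections to $X$, gives
\[
\mathbf E\simeq X\times\R^N,\qquad\mathbf W\simeq\mathcal G_{\mathrm{in}},\qquad\mathbf C\simeq\mathcal G_{\mathrm{out}}.
\]
Translating $W$ by $-f$ identifies $\mathcal G_{\mathrm{in}}$ with the product of $\R^N$ and the PL set of families containing the origin. Likewise $\mathcal G_{\mathrm{out}}$ is the product of $\R^N$ and the PL set of families missing the origin. The only germ which misses the origin is the empty one. So Lemma \ref{stretch} gives $\mathbf W\simeq\mathbf G_{d,N}$ and $\mathbf C\simeq *$.

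By Lemma \ref{holink}, $E_W$ is naturally the homotopy push-out of $W\leftarrow L_W\to E_W\setminus W$. Hence $\mathbf E$ is the homotopy push-out of $\mathbf W\leftarrow\mathbf L\to\mathbf C$.
\end{proof}

\begin{definition}
Let $\nu_{d,N}$ be the fibration with section over $\mathbf W\simeq\mathbf G_{d,N}$ associated with $S(\mathbf L\to\mathbf W)$.
\end{definition}

\begin{theorem}\label{thom}
The fibers of $\nu_{d,N}$ are weakly equivalent to $S^c$, and $X\simeq\Th(\nu_{d,N})$.
\end{theorem}

\begin{proof}
The second statement is Lemma \ref{cone}. For the first, by Puppe's theorem it suffices to prove two things: each $S(L_W\to W)$ has homotopy fibers $S^c$, and morphisms of $\mathcal E/X$ induce weak equivalences on these fibers.

\emph{Step 1: a single family.} Let $W\in X(\R^k)$. It is a closed submanifold of $E_W$ of codimension $c$, in the sense of being closed as a subset. Triangulate $E_W$ with $W$ as a full subcomplex. For a simplex $\sigma$ of $W$, let $O_\sigma$ be its open star in $E_W$, and let $O$ be the union of these stars. By Lemma \ref{holink}, the map $L_W\to W$ is equivalent to the inclusion $O\setminus W\to O$. The latter is the homotopy colimit, over the poset of simplices of $W$, of the inclusions $O_\sigma\setminus W\to O_\sigma$.

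Both $O_\sigma$ and $O_\sigma\cap W$ are contractible manifolds. Alexander duality and Poincar\'e duality give
\begin{equation}\label{alex}
H_i(O_\sigma,O_\sigma\setminus W)\cong H_{\mathrm{cpt}}^{k+N-i}(O_\sigma\cap W)\cong H_{i-c}(O_\sigma\cap W),
\end{equation}
naturally up to sign for inclusions of stars. So $O_\sigma\setminus W$ has the homology of $S^{c-1}$, and the inclusions between these spaces are homology equivalences.

The unreduced suspension of such a space is homotopy equivalent to $S^c$. Indeed, for $c\geq2$ it is a simply connected homology sphere. For $c=1$ it is the suspension of a union of two acyclic components, and for $c=0$ it is the suspension of the empty set. The inclusions therefore become homotopy equivalences after suspension. By Puppe's theorem, the homotopy fiber of $S(L_W\to W)$ over a point of $O_\sigma\cap W$ is $\Sigma(O_\sigma\setminus W)\simeq S^c$.

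\emph{Step 2: change of base.} By the two-out-of-three property, it is enough to treat the inclusion of a point $p$ in $\R^k$. Let $E_p=\{p\}\times\R^N$ and $z\in W_p$. Choose the triangulation so that $E_p$ is a subcomplex and $z$ is a vertex. The constructions of Step 1 then restrict to those for $W_p$. With $O'_z=O_z\cap E_p$, we must show that
\[
H^c(O_z,O_z\setminus W)\longrightarrow H^c(O_z',O_z'\setminus W_p)
\]
is an isomorphism. These groups are infinite cyclic. They are generated by the Alexander duals of the locally finite fundamental classes of $W\cap O_z$ and $W_p\cap O'_z$. Under duality, restriction to $E_p$ becomes, up to sign, the cap product with the pull-back of a generator of $H^k(\R^k,\R^k\setminus\{p\})$. Since $W\to\R^k$ is locally a product projection, this cap product takes one fundamental class to plus or minus the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
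Theorems \ref{category} and \ref{scan} give the chain (\ref{chain}), and identify $\Gamma_c(\R^{N-1})$ with $\Omega^{N-1}X$. By Lemma \ref{stretch} and Theorem \ref{thom}, the fiber of $\mathcal B$ is $X_0\simeq X\simeq\Th(\nu_{d,N})$.
\end{proof}

\subsection{Comparison with locally flat planes}

We recall the objects of \cite[\S4]{GL2}. The Grassmannian $\Gr\subseteq X^{\fl}$ consists of the families $W$ for which $(P\times\R^N,W)$ is a PL $(\R^N,\R^d)$-bundle with zero-section $P\times\{\mathbf 0\}$. Let $\mathcal S$ be the PL set of pairs $(W,f)$ with $W\in\Gr(P)$ and $f(p)\notin W_p$ for all $p$. By definition, $\mathbf T_{d,N}$ is the mapping cone of $\mathcal S\to\Gr$. This is the description of the levels of $\mathbf{MT}PL(d)$ given in \cite[\S4.5]{GL2}.

\begin{proof}[Proof of Theorem \ref{B}]
The proofs of Lemma \ref{cone} and Theorem \ref{thom} apply unchanged over $\mathcal E/X^{\fl}$. They show that $X^{\fl}$ is the Thom space of a spherical fibration over $\mathbf G^{\fl}_{d,N}$. By Puppe's theorem this fibration is the restriction of $\nu_{d,N}$.

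Next we take homotopy colimits over $\mathcal E/\Gr$. For $W\in\Gr(\R^k)$, the pair $(E_W,W)$ is isomorphic to $\R^k\times(\R^N,\R^d)$. So $W\to E_W$ and $L_W\to E_W\setminus W$ are weak equivalences. By Lemma \ref{density}, the homotopy colimit of the maps $L_W\to W$ is then equivalent to $\mathcal S\to\Gr$. Its fiberwise suspension is pulled back from $\nu_{d,N}$ along the germ map $\Gr\to\mathbf G^{\fl}_{d,N}$, again by Puppe's theorem.

This germ map is a weak equivalence, by the argument of \cite[\S4.2]{GL2}, which we recall. Let $\mathcal H(\R^N)$ be the simplicial group of PL homeomorphisms fixing $\mathbf 0$, and $\mathrm{PL}(\R^N)$ the simplicial group of germs at $\mathbf 0$. Let $\mathcal H(\R^N,\R^d)$ and $\mathrm{PL}(\R^N,\R^d)$ be the subgroups preserving $\R^d$. Bundle pairs and microbundle pairs over a simplex are trivial, so
\[
\Gr=\mathcal H(\R^N)/\mathcal H(\R^N,\R^d),\qquad
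\mathbf G^{\fl}_{d,N}=\mathrm{PL}(\R^N)/\mathrm{PL}(\R^N,\R^d).
\]
By the theorem of Kuiper and Lashof \cite{KL}, which has no dimension restriction, passing to germs is a weak equivalence on both groups. It is therefore one on the quotients. We conclude that
\begin{equation}\label{flatthom}
\mathbf T_{d,N}\simeq\Th\big(\nu_{d,N}|_{\mathbf G^{\fl}_{d,N}}\big)\simeq X^{\fl}.
\end{equation}

Finally, let $N-d\geq3$. Every PL submanifold is then locally flat \cite{Ze}. Moreover, every PL family of embeddings of a disk, parametrized by a simplex, is obtained from a single embedding by a PL family of ambient homeomorphisms \cite{Hu}. Applied to charts, this shows that every family over a simplex is flat, as noted in \cite[Remark 2.3]{GL2}. Hence $X^{\fl}_\bullet=X_\bullet$.
\end{proof}

\begin{remark}\label{limit}
The equivalence of Theorem \ref{category} is natural for the inclusions $\R^N\subseteq\R^{N+1}$. Scanning a submanifold of $\R^N$ inside $\R^{N+1}$ amounts to translating it in the new direction. Up to the sign of that direction, this is the structure map of the spectrum $\{\Psi_d(\R^N)\}_N\simeq\mathbf{MT}PL(d)$ of \cite{GL2}. Thus (\ref{stable}) is the colimit of our equivalences.
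\end{remark}

\section{Local knots in codimension two}\label{s6}

From now on $N=d+2$ and $d\geq1$. We construct invariants of the pair $(X_0,X_0^{\fl})$, and then realize them.

\subsection{A cobordism invariant}

Let $\Lambda=\mathbb Q[t,t^{-1}]$. Call a maximal ideal $\pp\neq(t-1)$ \emph{symmetric} if it is invariant under $t\mapsto t^{-1}$, and fix such an ideal. For a space or pair $A$ with a class in $H^1(A;\Z)$, put
\[
\chi_\pp(A)=\sum_i(-1)^i\operatorname{length}H_i(A;\Lambda_\pp)
\]
whenever the sum is finite. Here $\Lambda_\pp$ is the localization, regarded as a local system by means of the class. By symmetry, changing the sign of the class does not change $\chi_\pp$. If $A$ is a finite complex with the homology of a circle and the class is a generator, then $H_*(A;\Lambda)$ is a finitely generated torsion module \cite{Mi}. So $\chi_\pp(A)$ is defined, and it vanishes for all but finitely many $\pp$.

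Let $Z$ be a PL submanifold of codimension two in a manifold $Y$. For $z\in Z$, let $O_z$ be an open cone neighborhood of $z$ for the pair $(Y,Z)$. By (\ref{alex}), $O_z\setminus Z$ is a homology circle, and we set
\[
\phi(z)=\chi_\pp(O_z\setminus Z).
\]
The function $\phi$ is constant on the open simplices of any triangulation of the pair. It vanishes at locally flat points, and it is unchanged when the pair is multiplied by $\R$.

For a compactly supported function $\alpha$ which is constant on open simplices, the Euler integral is $\int\alpha=\sum_\sigma(-1)^{\dim\sigma}\alpha(\sigma)$. It does not depend on the triangulation.

\begin{lemma}\label{even}
If $(S,K)$ is a pair of PL spheres of codimension two, not necessarily locally flat, then $\int_K\phi$ is even.
\end{lemma}

\begin{proof}
If $\dim K\leq0$ the integral is zero. Otherwise, triangulate with $K$ full, and let $A$ be the closure of the complement of a regular neighborhood of $K$. It is a compact orientable manifold with boundary, of dimension $n=\dim S$, with the homology of a circle. By naturality of Alexander duality, a generator of $H^1(S\setminus K)$ restricts to a generator on each $O_\sigma\setminus K$, where $O_\sigma$ is the open star of a simplex $\sigma$ of $K$. The union of these sets is homotopy equivalent to $\partial A$. The Mayer--Vietoris spectral sequence of the cover by vertex stars gives
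\[
\chi_\pp(\partial A)=\sum_{\sigma}(-1)^{\dim\sigma}\chi_\pp(O_\sigma\setminus K)=\int_K\phi.
\]
By Poincar\'e duality, the universal coefficient theorem and the symmetry of $\pp$, the modules $H_i(A,\partial A;\Lambda_\pp)$ and $H_{n-i-1}(A;\Lambda_\pp)$ have the same length. Thus $\chi_\pp(A,\partial A)=\pm\chi_\pp(A)$, and $\chi_\pp(\partial A)=\chi_\pp(A)-\chi_\pp(A,\partial A)$ is even.
\end{proof}

\begin{lemma}\label{cobinv}
Let $Z\subseteq Y\times\R$ be a PL submanifold of codimension two, closed as a subset. Suppose that it agrees with $Z_0\times\R$ near $Y\times\{0\}$ and with $Z_1\times\R$ near $Y\times\{1\}$. Suppose also that the restriction of $\phi$ to the part of $Z$ over $[0,1]$ has compact support. Then $\int_{Z_0}\phi\equiv\int_{Z_1}\phi\pmod2$.
\end{lemma}

\begin{proof}
We use the link operator of \cite{MP}, which sends $\alpha$ to the function $\operatorname{lk}\alpha(z)=\int_{\mathrm{Lk}(z,Z)}\alpha$. One always has $\int\operatorname{lk}\alpha=0$. By linearity it suffices to check this for the indicator function of a closed $j$-simplex. There $\operatorname{lk}\alpha$ equals $1-(-1)^j$ on the interior and $1$ on the boundary, and the two contributions cancel.

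Let $\alpha$ equal $\phi$ over $[0,1]$ and $0$ elsewhere. Over $(0,1)$, the function $\operatorname{lk}\alpha$ is even, by Lemma \ref{even} applied to the link pairs. At a point $z$ of $Z_0$ or $Z_1$, the part of the link lying over $[0,1]$ is a cone. The function $\alpha$ takes the value $\phi(z)$ at its apex and is constant along each half-open ray. Half-open intervals have Euler integral $0$, so $\operatorname{lk}\alpha(z)=\phi(z)$. Outside $[0,1]$ the function $\operatorname{lk}\alpha$ vanishes. Hence $0=\int\operatorname{lk}\alpha\equiv\int_{Z_0}\phi+\int_{Z_1}\phi\pmod 2$.
\end{proof}

Now let $m\geq4$, and let $W\in X_0(I^m)$ be flat over $\partial I^m$. After adding a collar, we may assume that it is flat over a neighborhood of $\partial I^m$. Represent it near a small cube $B$ around $\mathbf 0$. By Lemma \ref{generic}, the projection $(I^m\times B,W)\to B$ is a PL bundle of pairs over a dense open set of points $y$, which we call \emph{generic}. For such a $y$, the slice
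\[
Z_y=\{p\in\Int I^m : y\in W_p\}
\]
is a submanifold of codimension two. Its function $\phi$ is the restriction of that of $W$, and so has compact support. Put
\[
\kappa_\pp(W,y)=\int_{Z_y}\phi\ \bmod2.
\]
This is locally constant on the set of generic points.

Consider a concordance of such families, flat over $\partial I^m\times[0,1]$, and add collars to it. If $y$ is generic for the concordance and for its ends, then Lemma \ref{cobinv} shows that $\kappa_\pp(-,y)$ takes the same value on both ends. Applying this to the concordances given by translation along segments in $B$, we see that $\kappa_\pp(W,y)$ does not depend on $y$. It is therefore a concordance invariant of the germ $W$. It is additive under concatenation of cubes, and so we obtain a homomorphism
\[
\kappa=(\kappa_\pp)_\pp\colon\pi_m(X_0,X_0^{\fl})\longrightarrow\bigoplus_{\pp\text{ symmetric}}\Z/2.
\]
In particular, $\kappa$ is defined on the cokernel of $\pi_m(X_0^{\fl})\to\pi_m(X_0)$.

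\subsection{Realizing the invariants}

\begin{lemma}\label{knots}
For each $q\geq1$ there are symmetric ideals $\pp_1,\pp_2,\dots$ and locally flat PL knots $K_1,K_2,\dots$ of dimension $2q-1$ in $S^{2q+1}$ such that $\chi_{\pp_i}(S^{2q+1}\setminus K_j)=\pm\delta_{ij}$.
\end{lemma}

\begin{proof}
We use the following realization theorem of Kervaire and Levine \cite{Le}. Let $A$ be an integer matrix such that $A+(-1)^qA^T$ is unimodular, with signature divisible by $16$ if $q=2$. Then there is a smooth simple knot in $S^{2q+1}$ with a Seifert matrix $S$-equivalent to $A$. The reduced rational homology of its infinite cyclic cover is concentrated in degree $q$, and has order $\det(tA+(-1)^qA^T)$. The knot is a homotopy sphere of odd dimension, hence a PL sphere.

For $j\geq1$ put $\Delta_j(t)=t+j(t-1)^2$. If $q$ is odd, take $A=\left(\begin{smallmatrix}j&1\\0&1\end{smallmatrix}\right)$. Then $\det(tA-A^T)=\Delta_j(t)$. If $q$ is even, take
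\[
A=\begin{pmatrix}jJ&\mathbf 1+C\\-C^T&J\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
C=\begin{pmatrix}0&-j\\1&0\end{pmatrix},
\]
where $\mathbf 1$ is the $2\times2$ identity matrix. Then $A+A^T=\left(\begin{smallmatrix}0&\mathbf 1\\\mathbf 1&0\end{smallmatrix}\right)$ is unimodular of signature $0$. Write $x=t-1$. Using $JC^T=-CJ$ and $C^2=-j\mathbf 1$, we get
\begin{align*}
\det(tA+A^T)&=\det\begin{pmatrix}jxJ&t\mathbf 1+xC\\\mathbf 1-xC^T&xJ\end{pmatrix}
=\det\big(jx^2\mathbf 1+(t\mathbf 1+xC)(\mathbf 1+xC)\big)\\
&=\det\big(t\mathbf 1+(t^2-1)C\big)=\Delta_j(t^2).
\end{align*}
The roots of $\Delta_j$ are the solutions of $t+t^{-1}=2-1/j$. So in both cases the determinant has simple roots, all on the unit circle and different from $1$, and different values of $j$ give disjoint sets of roots. Let $\pp_j$ be generated by any irreducible factor of the determinant. It is symmetric because its roots lie on the unit circle.
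\end{proof}

\begin{proposition}\label{realize}
Let $m\geq4$ be even. If $m\leq N$, then the image of $\kappa$ on $\pi_m(X_0)$ is infinite. If $d=1$, then the image of $\kappa$ on $\pi_4(X_0,X_0^{\fl})$ is infinite.
\end{proposition}

\begin{proof}
Write $m=2q+2$ and take the knots $K_j\subseteq S^{m-1}$ of Lemma \ref{knots}. View $S^{m-1}$ as the equator of $S^m$. Push a Seifert hypersurface of $K_j$ into the lower hemisphere, and attach the cone on $K_j$ in the upper one. This gives a closed PL manifold $Z^j\subseteq S^m$ of codimension two, which is locally flat except at the cone point. We may place it in the interior of $I^m$.

Suppose that $m\leq N$. The germs at $\mathbf 0$ of the manifolds $(Z^j-p)\times\R^{N-m}$, for $p\in I^m$, form a family $W^j$ which is empty over $\partial I^m$. Its slices are translates of $Z^j$, so $\kappa_{\pp_i}(W^j)=\delta_{ij}$.

Now suppose that $d=1$, so that $N=3$ and $m=4$. Let $k\subseteq\R^3$ be the first coordinate axis with the knot $K_j$ tied into it inside the cube $(-1,1)^3$. Let $V_u=u\cdot k$ for $u>0$, and let $V_u$ be the axis for $u\leq0$. The union $V\subseteq\R\times\R^3$ of these arcs is a polyhedral cone with apex $\mathbf 0$ and link $K_j$. Choose a PL homeomorphism from the axis to $k$ which is the identity outside the cube. Its conical extension is a PL trivialization of $V\to\R$, so $V$ is a family.

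This family is flat away from the apex. Near a point other than the apex with $u\leq0$, it is constant. Over generic $u>0$ it is flat by Lemma \ref{generic}, and then over all $u>0$ by invariance under scaling. Hence the germs at $\mathbf 0$ of $V_u-v$, for $(u,v)\in[-1,1]^4$, form a family $W^j$ which is flat near the boundary of the cube. Each slice has exactly one point which is not locally flat, with link $K_j$. So again $\kappa_{\pp_i}(W^j)=\delta_{ij}$. The space $X_0^{\fl}$ is connected by (\ref{flatthom}), and therefore $W^j$ is concordant to a based representative of $\pi_4(X_0,X_0^{\fl})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By (\ref{flatthom}), Lemma \ref{stretch} and the proof of Theorem \ref{A}, the map $\iota$ is equivalent to the inclusion $\Omega^{N-1}X_0^{\fl}\to\Omega^{N-1}X_0$. Apply Proposition \ref{realize} with $m=N-1$ if $d\geq3$ is odd, with $m=N$ if $d$ is even, and with $m=N+1=4$ if $d=1$. In each case the image of $\kappa$ on the group in question is an infinite vector space over $\Z/2$.
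\end{proof}

\appendix

\section{Three facts from piecewise linear topology}\label{app}

None of the following standard facts involves a condition on the codimension.

\begin{lemma}[compare {\cite[\S2]{GL1}}]\label{glue}
Let $P$ be a compact polyhedron covered by finitely many closed subpolyhedra $P_i$, and let $V\subseteq P\times U$ be open. If $W\subseteq V$ restricts to a family over each $P_i$, then $W$ is a family. If all the restrictions are flat, then so is $W$.
\end{lemma}

\begin{proof}
Clearly $W$ is a closed PL subspace. Given $z\in W$ over $p$, triangulate $P$ so that $p$ is a vertex and the $P_i$ are subcomplexes. We construct the germ of a chart at $z$ over the simplices containing $p$, in order of increasing dimension. Suppose that $h$ is the germ already constructed over $\partial\sigma$, and let $h'$ be any germ of a chart over $\sigma$. Then $(h')^{-1}h$ is the germ of a fiber-preserving PL homeomorphism of $\partial\sigma\times\R^d$. It extends over $\sigma$ by pull-back along a retraction of a neighborhood of $p$ onto its intersection with $\partial\sigma$. Composing this extension with $h'$ extends $h$. In the flat case, use charts of pairs.
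\end{proof}

\begin{lemma}[see {\cite[\S1.3]{Wi}}]\label{generic}
Let $f\colon A\to B$ be a proper PL map to a manifold, and let $A'\subseteq A$ be a closed subpolyhedron. Over a dense open subset of $B$, the map $f$ is a PL bundle of pairs. Over this subset, the fibers of $A$ (or of $A'$) are manifolds wherever $A$ (or $A'$) is a manifold.
\end{lemma}

\begin{proof}
Triangulate so that $f$ is simplicial and $A'$ is a subcomplex. Let $\tau$ be a top-dimensional linear simplex contained in the interior of a top-dimensional simplex of $B$, and let $y\in\tau$. The convex cell complex $f^{-1}(\tau)$ is combinatorially isomorphic to $f^{-1}(y)\times\tau$. Take derived subdivisions of both, with all new vertices lying over barycenters of faces of $\tau$. The resulting simplicial isomorphism commutes with the projections to $\tau$ and respects $A'$. Finally, a polyhedron whose product with a Euclidean space is a PL manifold is itself a PL manifold, since its links are iterated links in PL spheres.
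\end{proof}

\begin{lemma}[compare {\cite[\S2]{Qu}}]\label{holink}
Let $W$ be a full subcomplex of a locally finite complex $E$. Let $O$ be the union of the open stars of the vertices of $W$, and let $L$ be the homotopy link of $W$ in $E$. Then $L\to W$ is weakly equivalent to $O\setminus W\to O$, compatibly with passage to subcomplexes of $E$. Moreover, evaluation of paths is a weak equivalence from the double mapping cylinder of $W\leftarrow L\to E\setminus W$ to $E$.
\end{lemma}

\begin{proof}
Sliding along join lines gives maps $r_a\colon O\to O$, for $a\in[0,1]$. Here $r_1$ is the identity, $r_0$ is a retraction onto $W$, and $r_a^{-1}(W)=W$ for $a>0$. We claim that the map $O\setminus W\to L$ which sends $x$ to the path $a\mapsto r_a(x)$ is a weak equivalence.

Any compact family of paths can be shortened into $O$, so we may replace $E$ by $O$. Evaluation at $1$ is then a left inverse. For $\gamma\in L$, the map $(a,b)\mapsto r_a(\gamma(b))$ on the unit square takes values in $W$ exactly when $ab=0$. Restrict it to the segments ending at $(1,1)$, whose initial point runs along two sides of the square from $(1,0)$ to $(0,0)$ to $(0,1)$. This shows that evaluation is also a homotopy right inverse, and proves the claim.

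The first statement follows. The second follows from the first, because $E$ is the homotopy push-out of its open cover by $O$ and $E\setminus W$.
\end{proof}

\begin{thebibliography}{GMTW}

\bibitem[CS]{CS} S.~Cappell and J.~Shaneson, \emph{Piecewise linear embeddings and their singularities}, Ann. of Math. 103 (1976), 163--228.

\bibitem[EM]{EM} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem[FM]{FM} R.~Fox and J.~Milnor, \emph{Singularities of $2$-spheres in $4$-space and cobordism of knots}, Osaka J. Math. 3 (1966), 257--267.

\bibitem[Fr]{Fr} G.~Friedman, \emph{Alexander polynomials of non-locally-flat knots}, Indiana Univ. Math. J. 52 (2003).

\bibitem[GMTW]{GMTW} S.~Galatius, I.~Madsen, U.~Tillmann and M.~Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. 202 (2009), 195--239.

\bibitem[GRW]{GRW} S.~Galatius and O.~Randal-Williams, \emph{Monoids of moduli spaces of manifolds}, Geom. Topol. 14 (2010), 1243--1302.

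\bibitem[GL1]{GL1} M.~G\'omez L\'opez, \emph{The homotopy type of the PL cobordism category, I}, Algebr. Geom. Topol. 25 (2025), 2527--2611; arXiv:1608.06236.

\bibitem[GL2]{GL2} M.~G\'omez L\'opez, \emph{The homotopy type of the PL cobordism category, II}, Algebr. Geom. Topol. 25 (2025), 2613--2665; arXiv:2308.04612.

\bibitem[GLK]{GLK} M.~G\'omez L\'opez and A.~Kupers, \emph{The homotopy type of the topological cobordism category}, Doc. Math. 27 (2022), 2107--2182.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[Hu]{Hu} J.~F.~P.~Hudson, \emph{Extending piecewise-linear isotopies}, Proc. London Math. Soc. (3) 16 (1966), 651--668.

\bibitem[Jo]{Jo} L.~Jones, \emph{Three characteristic classes measuring the obstruction to PL local unknottedness}, Bull. Amer. Math. Soc. 78 (1972).

\bibitem[KL]{KL} N.~Kuiper and R.~Lashof, \emph{Microbundles and bundles I, II}, Invent. Math. 1 (1966), 1--17 and 243--259.

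\bibitem[Le]{Le} J.~Levine, \emph{An algebraic classification of some knots of codimension two}, Comment. Math. Helv. 45 (1970), 185--198.

\bibitem[MP]{MP} C.~McCrory and A.~Parusi\'nski, \emph{Algebraically constructible functions}, Ann. Sci. \'Ecole Norm. Sup. (4) 30 (1997), 527--552.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[Pu]{Pu} V.~Puppe, \emph{A remark on ``homotopy fibrations''}, Manuscripta Math. 12 (1974), 113--120.

\bibitem[Qu]{Qu} F.~Quinn, \emph{Homotopically stratified sets}, J. Amer. Math. Soc. 1 (1988), 441--499.

\bibitem[RW]{RW} O.~Randal-Williams, \emph{Embedded cobordism categories and spaces of submanifolds}, Int. Math. Res. Not. (2011), 572--608; arXiv:0912.2505.

\bibitem[RS]{RS} C.~Rourke and B.~Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

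\bibitem[Sp]{Sp} M.~Spivak, \emph{Spaces satisfying Poincar\'e duality}, Topology 6 (1967), 77--101.

\bibitem[Su]{Su} D.~Sullivan, \emph{Combinatorial invariants of analytic spaces}, Proceedings of Liverpool Singularities Symposium I, Lecture Notes in Math. 192, Springer, 1971.

\bibitem[Wi]{Wi} R.~Williamson, \emph{Cobordism of combinatorial manifolds}, Ann. of Math. 83 (1966), 1--33.

\bibitem[Ze]{Ze} E.~C.~Zeeman, \emph{Unknotting combinatorial balls}, Ann. of Math. 78 (1963), 501--526.

\end{thebibliography}

\end{document}
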